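\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\kl}{\mathrm{KL}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal skewed Bernstein--von Mises theorems of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The skewed Bernstein--von Mises theorem of Durante, Pozza and Szabo approximates a $d$-dimensional posterior, based on $n$ observations, by a closed-form skew-symmetric density. Its total variation error is of order $d^3/n$, up to logarithms. Later work has lowered this bound and reached higher orders. We determine the best rate that derivatives at the mode can deliver. For every $k\ge3$, we use the first $k$ derivatives of the log-posterior to build a skew-symmetric density with an explicit normalizing constant and a simple i.i.d.\ sampler. For regular log-concave posteriors its error is at most $(\tilde d+k)^{1/2}\{C(\tilde d+k)/n\}^{(k-1)/2}$, where $\tilde d\le d$ is an effective dimension. Without log-concavity, the posterior mass away from the mode is added. A lower bound shows that no method using the same derivatives can do better, apart from the value of $C$. At third order the rate is $\tilde d^{3/2}/n$, with no logarithm. In analytic models $C$ does not depend on $k$, which gives exponentially accurate approximations even when $d$ is a small constant multiple of $n$. We also prove that the Gaussian component of the original approximation has to be replaced: no choice of mean, covariance and skewing factor improves the rate $d^2/n$ in general.
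\end{abstract}

\section{Introduction}\label{sec:intro}

When a posterior distribution cannot be handled directly, it is common to replace it with a simpler deterministic approximation. The classical choice is the Gaussian given by the Laplace method, which the Bernstein--von Mises theorem supports in large samples. In a regular model with $d$ parameters and $n$ observations, its total variation (TV) error is of order $d/\sqrt n$ \citep{KGB,Kat}, and $d$ can be replaced by an effective dimension $\tilde d\le d$ \citep{KS}. The leading part of this error is due to the asymmetry of the posterior.

\citet{DPS} removed this leading part while keeping a valid, closed-form density. They multiplied the Gaussian by a univariate cumulative distribution function evaluated at a cubic polynomial, thereby obtaining a member of the skew-symmetric family \citep{AC}. Their skewed Bernstein--von Mises theorem has rate $1/n$, up to logarithms, and their bound for the practical skew-modal version is of order $d^3(\log n)^3/n$. They also conjectured that a non-Gaussian symmetric component, built from a fourth-order expansion, would gain a further order.

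Several improvements have followed. \citet{Kat} obtained $d^2/n$ with a signed measure. \citet{PDS} identified the optimal skewing factor for any symmetric approximation, and gained accuracy in $n$ with a higher-order symmetric component. \citet{PK} proved the rate $\tilde d^2/n$ for the optimally skewed Gaussian. They also introduced a skew-cosh approximation with error $d^{3/2}/n$, up to logarithms, which is normalized by a $d$-dimensional integral and sampled by acceptance--rejection. At higher orders, the best result we know is that of \citet{KK}. For each fixed $N$, they use $2N+1$ derivatives to construct a polynomial push-forward of a Gaussian with error $d^{N+1}/n^N$. These results leave three questions open: which rate is optimal at a given order, whether a density in closed form attains it, and whether $d$ can be proportional to $n$.

This article answers all three. Section~\ref{sec:derivation} constructs a skew-symmetric density $p_k$ from the first $k$ derivatives of the log-posterior at its mode. Theorem~\ref{thm:main} in Section~\ref{sec:general} shows that, in regular models and apart from the posterior mass far from the mode,
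\begin{equation}\label{eq:rate}
\|\pi_n-p_k\|_{\tv}\le(\tilde d+k)^{1/2}\Big\{\frac{C(\tilde d+k)}{n}\Big\}^{(k-1)/2}.
\end{equation}
For $k=3$ this is $\tilde d^{3/2}/n$. For $k=2N+1$ it is $\tilde d^{N+1/2}/n^N$, which gains a factor of at least $\sqrt d$ over \citet{KK}. The theorem is uniform in $k$, so the order may grow with $n$. Section~\ref{sec:models} uses this to treat exponential families with $d\le cn$, where the error can be made exponentially small in $n$. The same section recovers the setting of \citet{DPS} and covers logistic regression for $d\ll n^{2/3}$.

Section~\ref{sec:lower} contains two lower bounds. The first shows that \eqref{eq:rate} is minimax optimal, jointly in $n$, $\tilde d$ and $k$, among all approximations based on $k$ derivatives at the mode. The second shows that every skew-symmetric density with a Gaussian symmetric component has error at least of order $\min(1,d^2/n)$ in a simple nonlinear regression model.

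The construction draws on several known ideas. Polynomial changes of variables were used for this problem by \citet{KK}, and perturbative expansions of transport maps are familiar in lattice field theory \citep{Lus}. The map that we expand is the heat-flow map of \citet{KM}. Its coefficients are bounded with the Hamilton--Jacobi majorant method of \citet{BK}, which we adapt to moments of tensor operator norms. The log-Sobolev step follows \citet{KGB}, the effective dimension is that of \citet{KS}, and the last step of the main proof uses an identity of \citet{PDS}.

\subsection{Notation}

Let $\phi_d$ be the density of $Z\sim\mathrm N(0,I_d)$. For $x,y\in\C^d$, let $|x|$ be the Hermitian norm and put $x\cdot y=\sum_s x_sy_s$. Fix a real symmetric positive definite matrix $D$ with $\|D\|=1$, and define
\[
|x|_D=|Dx|,\qquad |x|_*=|D^{-1}x|,\qquad \tilde d=\tr D^2\in[1,d].
\]
Then $|x|_D\le|x|\le|x|_*$, and $|\cdot|_*$ is dual to $|\cdot|_D$. The choice $D=I_d$ gives $\tilde d=d$. For a real multilinear form $A$, let $\|A\|_D$ be the supremum of $|A[v_1,\dots,v_j]|$ over real vectors with $|v_i|_D\le1$. We omit the subscript when $D=I_d$.

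We identify distributions with their densities, and write $\mu^B$ for $\mu$ conditioned on a set $B$. The TV and Hellinger distances are $\|f-g\|_{\tv}=\frac12\int|f-g|$ and $\dH(f,g)=\|\sqrt f-\sqrt g\|_{L^2}$. They satisfy $\|f-g\|_{\tv}\le\dH(f,g)\le\kl(f\,\|\,g)^{1/2}$. The letters $C$ and $c$ denote positive universal constants, which may change from line to line. In particular, they do not depend on $n$, $d$, $D$ or $k$.

\section{A skewed Bernstein--von Mises theorem of arbitrary order}\label{sec:main}

This section derives the approximation, proves the general bound, and specializes it to regular models. The general bound is deterministic. It holds for each data set, and requires neither independent observations nor a correctly specified model.

Let $\hat\theta$ be the posterior mode, let $J$ be a positive definite matrix, and let $\pi_n$ be the posterior density of $h=J^{1/2}(\theta-\hat\theta)$. Fix $k\ge3$ and write
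\begin{equation}\label{eq:decomp}
\log\pi_n(h)=\mathrm{const}-\tfrac12|h|^2+U(h)+\rho(h),\qquad
U=\sum_{m=1}^{k-2}U_m,\qquad U_m(h)=A_m[h,\dots,h],
\end{equation}
where $A_m$ is a symmetric $(m+2)$-linear form. By default, $J$ is the negative Hessian of the log-posterior at $\hat\theta$ and $A_m=\nabla^{m+2}\log\pi_n(0)/(m+2)!$, so that $\rho$ is the Taylor remainder. The theorem holds, however, for any decomposition of the form \eqref{eq:decomp}. Given a number $\lambda>0$, which is of order $n^{-1/2}$ in regular models, we set
\[
\sigma=(\tilde d+k)^{1/2},\qquad c_0=10^{-4},\qquad R=c_0/\lambda,\qquad K=\{h\in\R^d:|h|_D\le R\}.
\]

\subsection{Derivation of the approximating density}\label{sec:derivation}

We look for a polynomial map $S$ such that $\phi_d(S(h))\det\nabla S(h)$ is nearly proportional to $\phi_d(h)e^{U(h)}$. To organize the orders, introduce a parameter $t$ and put $U^t=\sum_{m=1}^{k-2}t^mU_m$.

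Let $\mathcal P_\tau g(x)=\E g(x+\sqrt\tau Z)$. For a polynomial $g$, this is the finite sum $\sum_j(\tau/2)^j\Delta^jg/j!$. Formally, $\log\mathcal P_\tau e^{U^t}$ solves $\partial_\tau W=\frac12\Delta W+\frac12\nabla W\cdot\nabla W$. Matching powers of $t$ leads us to define, for $1\le m\le k-2$,
\begin{equation}\label{eq:W}
W_m(\tau,\cdot)=\mathcal P_\tau U_m+\frac12\sum_{\substack{i+j=m\\ i,j\ge1}}\int_0^\tau\mathcal P_{\tau-s}\{\nabla W_i(s,\cdot)\cdot\nabla W_j(s,\cdot)\}\,ds .
\end{equation}
Each $W_m$ is a polynomial in $(\tau,x)$, of degree at most $m+2$ in $x$. Put $W^t=\sum_{m=1}^{k-2}t^mW_m$, and consider the flow
\begin{equation}\label{eq:flow}
\partial_aX_a=(\nabla W^t)(1-a^2,aX_a),\qquad a\in[0,1],\qquad X_1=h .
\end{equation}
Up to a time change, this is the heat flow of \citet{KM} with a truncated potential. There is no need to solve it. Writing $[t^m]$ for the coefficient of $t^m$, the Taylor coefficients of $X_a=h+\sum_{m\ge1}t^mX_{a,m}(h)$ satisfy
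\[
X_{a,m}(h)=-\int_a^1[t^m]\,(\nabla W^t)\Big(1-b^2,\ bh+b\sum_{j<m}t^jX_{b,j}(h)\Big)\,db ,
\]
and all the integrands are polynomials. We define
\[
S_m=X_{0,m},\qquad S(h)=h+\sum_{m=1}^{k-2}S_m(h).
\]
For example, if $k=3$ and $U(h)=T[h,h,h]/6$, then
\begin{equation}\label{eq:S3}
S(h)=h-\frac16T[h,h,\cdot]-\frac13\sum_{s=1}^dT[e_s,e_s,\cdot],
\end{equation}
where $e_1,\dots,e_d$ is the standard basis.

Let $K_S=\{h\in K:S(h)\in K/2\}$, and let $F(s)=1/(1+e^{-s})$. The approximating densities are
\begin{align}
q_k(h)&=\frac{\phi_d(S(h))\,\det\nabla S(h)}{\Prob(Z\in K/2)}\,\one_{K_S}(h),\label{eq:q}\\
p_k(h)&=2\,\bar q_k(h)\,F\{U(h)-U(-h)\},\qquad \bar q_k(h)=\tfrac12\{q_k(h)+q_k(-h)\}.\label{eq:p}
\end{align}
The normalizing constant in \eqref{eq:q} is a value of the distribution function of a Gaussian quadratic form, and is a $\chi^2_d$ probability when $D=I_d$. The density $p_k$ is skew-symmetric. For $k=3$ its skewing factor is $F(T[h,h,h]/3)$, which is the factor of \citet{DPS} with the logistic distribution function. Only the symmetric component has changed.

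To sample, draw a standard Gaussian $z$ conditioned on $K/2$, and solve $S(h)=z$ by iterating $h\leftarrow z-\{S(h)-h\}$ from $h=0$. Under Assumption~\ref{as:1} below, each step divides the error by at least four, and the solution has density $q_k$. Returning $h$ with probability $F\{U(h)-U(-h)\}$, and $-h$ otherwise, gives a draw from $p_k$. For $k=3$, one step of the iteration and one evaluation of the density each cost $O(d^3)$ operations, the same order as one evaluation of the skew-modal density.

\subsection{The general theorem}\label{sec:general}

We use the following conditions.

\begin{assumption}\label{as:1}
For $1\le m\le k-2$, $\|A_m\|_D\le\lambda^m$. Moreover, $R\ge30\sigma$.
\end{assumption}

\begin{assumption}\label{as:2}
On $K$, the density $\pi_n$ is positive and continuously differentiable, and $|\nabla\rho(h)|_*\le(\sigma+|h|_D)/4$.
\end{assumption}

\begin{assumption}\label{as:3}
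On $K$, $|\nabla\rho(h)|_*\le\lambda^{k-1}(\sigma+|h|_D)^k$.
\end{assumption}

Assumption~\ref{as:1} concerns only derivatives at the mode. The inequality in Assumption~\ref{as:3} implies the one in Assumption~\ref{as:2}, because $\lambda(\sigma+R)\le2c_0$. For the default decomposition, it follows from Taylor's theorem whenever $\|\nabla^{k+1}\log\pi_n\|_D\le k!\,\lambda^{k-1}$ on $K$. In a regular model, $J$ and the higher derivatives in $\theta$ are of order $n$. One can then take $\lambda=L/\sqrt n$ for a constant $L$, and the condition $R\ge30\sigma$ reads $\tilde d+k\le cn/L^2$.

\begin{theorem}\label{thm:main}
Let $k\ge3$, and let Assumptions~\ref{as:1}--\ref{as:2} hold. Then $q_k$ and $p_k$ are probability densities. Let $f$ be either of them, and put $\delta_k=(\int|\nabla\rho|^2\pi_n^K)^{1/2}$. For a universal constant $C$,
\begin{equation}\label{eq:main}
\|\pi_n-f\|_{\tv}\le\sigma(C\lambda\sigma)^{k-1}+C\delta_k+\pi_n(K^c).
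\end{equation}
The second term can be omitted under Assumption~\ref{as:3}. The third can be omitted if $\pi_n$ is log-concave. Moreover, if $\varepsilon$ denotes the right-hand side of \eqref{eq:main}, then for every $r\ge1$,
\begin{equation}\label{eq:func}
\int|h|_D^r\,|\pi_n(h)-f(h)|\,dh\le C_r\sigma^r\varepsilon+\int_{K^c}|h|_D^r\,\pi_n(h)\,dh ,
\end{equation}
where $C_r$ depends only on $r$.
\end{theorem}

\begin{remark}
With $\lambda=L/\sqrt n$, the first term in \eqref{eq:main} is \eqref{eq:rate}. For fixed $k$ it vanishes when $\tilde d\ll n^{1-1/k}$, however large $d$ is. At $k=3$ the admissible range is $\tilde d\ll n^{2/3}$, compared with $d\ll n^{1/3}$ up to logarithms in \citet{DPS}. The case $k=4$ gives $\tilde d^2/n^{3/2}$, so that each added derivative gains an order within the skew-symmetric family, as they conjectured for the fourth. \citet{KK} impose their remainder condition on the values of $\rho$, whereas Assumption~\ref{as:3} concerns its gradient. Both follow from a bound on the derivative of order $k+1$.
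\end{remark}

The proof rests on the following estimate, which is established in Appendix~\ref{app:tech}. Define the residual
\[
\mathcal R(h)=U(h)-\tfrac12|h|^2+\tfrac12|S(h)|^2-\log\det\nabla S(h).
\]

\begin{lemma}\label{lem:map}
Let Assumption~\ref{as:1} hold, let $h\in K$, and put $r=\max(\sigma,|h|_D)$. Then
\[
|S(h)-h|_*\le\frac r4,\qquad
\|D^{-1}\{\nabla S(h)-I_d\}D^{-1}\|\le\frac14,\qquad
|\nabla\mathcal R(h)|_*\le r\,(8400\lambda r)^{k-1}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check validity. By Lemma~\ref{lem:map}, for $z\in K/2$ the map $h\mapsto z-\{S(h)-h\}$ sends the convex set $K$ into $3K/4$, and is a contraction with ratio $1/4$ for $|\cdot|_D$. Hence $S$ is a bijection from $K_S$ onto $K/2$, and $K/4\subseteq K_S\subseteq3K/4$. The lemma also gives $\|\nabla S-I_d\|\le1/4$ on $K$. Thus $\det\nabla S>0$, and the inverse of $S$ is smooth, with Jacobian of norm at most $4/3$. It follows that $q_k$ is the image of $\phi_d^{K/2}$ under $S^{-1}$. The factor $w(h)=F\{U(h)-U(-h)\}$ satisfies $w(h)+w(-h)=1$, so $p_k$ is a density as well.

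Next, let $\mu=\pi_n^K$. By Lemma~\ref{lem:mom},
\[
\mu(K_S)\ge2/3,\qquad \dH(\mu,\mu^{K_S})^2\le2\mu(K\setminus K_S)\le(C\lambda\sigma)^{2(k-1)}.
\]
On $K_S$, the function $\log(\mu^{K_S}/q_k)$ equals $\mathcal R+\rho$ up to a constant. Change variables to $z=S(h)$, and apply the log-Sobolev inequality (F1) of Appendix~\ref{app:proofs} to $\phi_d^{K/2}$. This gives
\[
\kl(\mu^{K_S}\,\|\,q_k)\le\frac12\Big(\frac43\Big)^2\E_{\mu^{K_S}}|\nabla\mathcal R+\nabla\rho|^2\le3\,\E_\mu|\nabla\mathcal R|^2+3\delta_k^2 .
\]
Lemma~\ref{lem:mom} and the inequality $k\le\sigma^2$ yield
\begin{equation}\label{eq:2k}
\E_\mu(\sigma+|h|_D)^{2k}\le(C\sigma)^{2k}.
\end{equation}
By Lemma~\ref{lem:map}, therefore, $\E_\mu|\nabla\mathcal R|^2\le\sigma^2(C\lambda\sigma)^{2(k-1)}$. Combining these bounds,
\begin{equation}\label{eq:hell}
\dH(\mu,q_k)\le\sigma(C\lambda\sigma)^{k-1}+C\delta_k .
\end{equation}

To pass to $p_k$, let $\mu_0\propto\phi_de^U\one_K$. This density satisfies Assumptions~\ref{as:1}--\ref{as:2} with $\rho=0$, so \eqref{eq:hell} applies to it without the last term. Let $\bar\mu_0(h)=\{\mu_0(h)+\mu_0(-h)\}/2$, so that $\mu_0=2\bar\mu_0w$. As in \citet{PDS}, symmetry and the joint convexity of $\dH^2$ give
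\[
\dH(p_k,\mu_0)^2=\int2w\,(\sqrt{\bar q_k}-\sqrt{\bar\mu_0})^2=\dH(\bar q_k,\bar\mu_0)^2\le\dH(q_k,\mu_0)^2 .
\]
Hence $\dH(\mu,p_k)\le\dH(\mu,q_k)+2\dH(\mu_0,q_k)$, and \eqref{eq:hell} holds also for $p_k$. Since $\|\pi_n-\mu\|_{\tv}=\pi_n(K^c)$, we obtain \eqref{eq:main}. Under Assumption~\ref{as:3}, \eqref{eq:2k} gives $\delta_k\le\sigma(C\lambda\sigma)^{k-1}$. For log-concave $\pi_n$, Lemma~\ref{lem:mom} bounds $\pi_n(K^c)$ by the same quantity.

Finally, put $g=|h|_D^r$. By the Cauchy--Schwarz inequality,
\[
\int g\,|\pi_n-f|\le\int_{K^c}g\,\pi_n+\pi_n(K^c)\,\E_\mu g+\dH(\mu,f)\big\{(\E_\mu g^2)^{1/2}+(\E_fg^2)^{1/2}\big\}.
\]
Lemma~\ref{lem:mom} gives $\E_\mu g^2\le C_r\sigma^{2r}$. Since $g$ is even, $\E_{p_k}g^2=\E_{q_k}g^2$. Under $q_k$, Lemma~\ref{lem:map} gives $|h|_D\le2|S(h)|_D+\sigma$, and $S(h)$ is a standard Gaussian conditioned on an event of probability at least $1/2$. Thus $\E_fg^2\le C_r\sigma^{2r}$, which proves \eqref{eq:func}.
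\end{proof}

\subsection{Skew-symmetric approximations in regular parametric models}\label{sec:models}

We now give three applications, all with $D=I_d$. Their proofs are in Appendix~\ref{app:proofs}. The constants $C'$ and $c'$ depend only on the constants in the hypotheses of each statement.

The first application uses the local conditions of \citet[Assumption 10]{DPS}. Let $\ell$ be the log-likelihood and $\pi$ the prior density. Take $J=-\nabla^2\ell(\hat\theta)$, and let $T$ in \eqref{eq:S3} be $\nabla^3\ell(\hat\theta)$ expressed in the coordinates $h$. These are the ingredients of the skew-modal approximation.

\begin{corollary}\label{cor:regular}
Suppose that the eigenvalues of $J/n$ lie in $[\eta_1,\eta_2]\subset(0,\infty)$. Suppose also that $\|\nabla^3\ell\|\le L_3n$, $\|\nabla^4\ell\|\le L_4n$ and $\|\nabla^2\log\pi\|\le L_\pi$ on $\{|\theta-\hat\theta|\le\delta\}$. If $d+3\le c'n$, then, for a suitable $\lambda$,
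\[
\|\pi_n-p_3\|_{\tv}\le C'\,\frac{d^{3/2}}{n}+\pi_n(|\theta-\hat\theta|>c').
\]
\end{corollary}

For fixed $d$, under the assumptions of Theorem 4.1 of \citet{DPS}, the last term is $O_P(1/n)$ by their Lemma C.5. The rate in that theorem therefore becomes $O_P(1/n)$, without logarithms.

The second application uses the uniformity in $k$. Let $X_1,\dots,X_n\in\R^d$ be i.i.d.\ from the exponential family with densities $\exp\{\theta\cdot x-\psi(\theta)\}$, with true parameter $\theta_0$. Let the prior be proportional to $\exp(-\theta^\top G\theta/2)$ on the natural parameter space. Here $G\succeq0$, so flat priors are allowed. We use the default decomposition.

\begin{corollary}\label{cor:exp}
Suppose that $Y=X_1-\E X_1$ has covariance $I_d$, and that $\E e^{u\cdot Y}\le2$ for $|u|\le b$, where $b>0$. Let $3\le c'n$, $d\le c'n$ and $|G\theta_0|\le c'n$. Then, for a suitable $\lambda$ and with probability at least $1-e^{-c'n}$, simultaneously for all $3\le k\le c'n$,
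\[
\|\pi_n-p_k\|_{\tv}\le(d+k)^{1/2}\Big\{\frac{C'(d+k)}{n}\Big\}^{(k-1)/2}.
\]
\end{corollary}

If $d$ and $k$ are at most a sufficiently small multiple of $n$, this bound is at most $\sqrt n\,e^{-(k-1)}$. Thus $k$ of order $\log n$ gives error $1/n$ throughout the proportional regime, and $k$ of order $n$ gives an exponentially small error.

The third application shows the role of $\delta_k$. Consider logistic regression with covariates $x_1,\dots,x_n$ and a Gaussian or flat prior. Assume that the mode exists, use the default decomposition, and put $a_i=J^{-1/2}x_i$.

\begin{corollary}\label{cor:logit}
Suppose that, for some $\Lambda\ge1$,
\[
\sum_{i=1}^na_ia_i^\top\preceq\Lambda I_d,\qquad
\max_i|a_i|^2\le\frac{\Lambda d}{n},\qquad
\sup_{|u|=1}\sum_{i=1}^n|a_i\cdot u|^3\le\frac{\Lambda}{\sqrt n}.
\]
If $n\ge C'$ and $d\le n^{2/3}$, then $\|\pi_n-p_3\|_{\tv}\le C'd^{3/2}/n$, with $\lambda=\Lambda/\sqrt n$.
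\end{corollary}

This corollary does not assume that the operator norm of the fourth derivative in $\theta$ is $O(n)$.

\section{Lower bounds}\label{sec:lower}

We first show that the main term in \eqref{eq:main} cannot be improved. The proofs for this section are in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:minimax}
Let $k\ge3$, $D$ and $\lambda$ be such that $R\ge30\sigma$. There are two densities $\pi^+$ and $\pi^-$, supported on $K$ and satisfying Assumptions~\ref{as:1}--\ref{as:3}, with the following properties. Both have their unique mode at $0$, their log-densities have the same derivatives there up to order $k$, and every probability density $f$ satisfies
\[
\max_\pm\|\pi^\pm-f\|_{\tv}\ge c\min\{1,\sigma(c\lambda\sigma)^{k-1}\}.
\]
\end{theorem}

\begin{remark}
A method based on $k$ derivatives at the mode returns the same $f$ for $\pi^+$ and $\pi^-$, whatever its computational cost. Suppose that $\lambda\asymp n^{-1/2}$. For fixed $k$, the worst-case error over posteriors that satisfy Assumptions~\ref{as:1}--\ref{as:3} and have negligible mass outside $K$ can vanish if and only if $\tilde d=o(n^{1-1/k})$. When $\tilde d\asymp n$, the number of derivatives must be at least of order $\log n$.
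\end{remark}

One might hope to attain the optimal third-order rate with a Gaussian symmetric component, by moving its center, changing its covariance or improving the skewing factor. The next result rules this out. Put $m=\lfloor d/2\rfloor$ and write $h=(x,y,z)$, where $x,y\in\R^m$ and the scalar $z$ is present only when $d$ is odd. For a quadratic map $Q:\R^m\to\R^m$, consider
\begin{equation}\label{eq:banana}
\pi_n(h)\propto\exp\big\{-\tfrac12|x|^2-\tfrac12|y-n^{-1/2}Q(x)|^2-\tfrac12z^2\big\}.
\end{equation}
This density arises from $n$ Gaussian observations with mean $(\theta_1,\theta_2-Q(\theta_1),\theta_3)$ and identity covariance. Under a flat prior, and for every data set, the posterior equals \eqref{eq:banana} after an affine change of variables.

\begin{theorem}\label{thm:barrier}
For every $d\ge C$ there is a quadratic map $Q$ such that, for every $n$, the density \eqref{eq:banana} satisfies
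\[
\inf_{\xi,\Omega,w}\big\|\pi_n-2\phi_d(\cdot\,;\xi,\Omega)\,w(\cdot-\xi)\big\|_{\tv}\ge c\min(1,d^2/n).
\]
The infimum is over all Gaussian densities $\phi_d(\cdot\,;\xi,\Omega)$ and all measurable $w:\R^d\to[0,1]$ with $w(u)+w(-u)=1$. For the same posterior, $\|\pi_n-p_3\|_{\tv}\le Cd^{3/2}/n$ whenever $d\le cn$.
\end{theorem}

The parameters $\xi$, $\Omega$ and $w$ may depend on the entire posterior. In particular, the rate $d^2/n$ of \citet{PK} for the optimally skewed Gaussian is sharp, and no other skewed Gaussian improves on it in the worst case.

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:main} and \ref{thm:minimax} identify the accuracy that $k$ derivatives at the mode can provide, and show that a closed-form skew-symmetric density attains it. Theorem~\ref{thm:barrier} shows that going beyond $d\ll\sqrt n$ requires a non-Gaussian symmetric component.

Some limitations remain. The numerical constants, including $c_0$, were chosen to simplify the proofs, and we have not studied empirical performance. The map $S$ involves tensors of order up to $k$, so the cost is polynomial in $d$ for fixed $k$, but quasi-polynomial when $k\asymp\log n$. Theorem~\ref{thm:minimax} does not apply to methods that evaluate the posterior away from the mode. Finally, in regression with a random design, the operator norms of high derivatives can grow with the dimension. For logistic regression our results reach $d\ll n^{2/3}$, and we leave the range $n^{2/3}\lesssim d\ll n$ open.

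\appendix

\section{Proofs of corollaries and lower bounds}\label{app:proofs}

The following standard facts are used in the article.

\begin{itemize}
\item[(F1)] Let $\nu\propto e^{-V}$ on a convex body, with $\nabla^2V\succeq\kappa I_d$ and $\kappa>0$. If $\mu/\nu$ is positive and continuously differentiable there, then $\kl(\mu\,\|\,\nu)\le(2\kappa)^{-1}\E_\mu|\nabla\log(\mu/\nu)|^2$ \citep{BL}. Consequently, $\E_\nu\exp\{u\cdot(h-\E_\nu h)\}\le\exp\{|u|^2/(2\kappa)\}$ for $u\in\R^d$ \citep[Chapter 5]{Led}.
\item[(F2)] If $\nu$ has a log-concave density, then $\nu((1-s)A+sB)\ge\nu(A)^{1-s}\nu(B)^s$ for Borel sets $A,B$ and $0<s<1$ \citep{Pre}.
\item[(F3)] A polynomial $g$ of degree at most two satisfies $\|g(Z)\|_{L^4}\le3\|g(Z)\|_{L^2}$ \citep[Chapter 5]{Jan}.
\item[(F4)] A symmetric multilinear form $A$ on $\R^d$ satisfies $\|A\|=\sup_{|u|=1}|A[u,\dots,u]|$ \citep{Ban}.
\end{itemize}

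\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Take $\lambda=L/\sqrt n$, with $L$ large in terms of the constants in the statement. Then $h\in K$ implies $|\theta-\hat\theta|\le c_0/(L\sqrt{\eta_1})\le\delta$, and $\|A_1\|\le L_3\eta_1^{-3/2}n^{-1/2}\le\lambda$. The gradients of $\ell$ and $\log\pi$ cancel at $\hat\theta$. Hence $\rho$ is the sum of the remainder in the cubic expansion of $\ell$ and the remainder in the linear expansion of $\log\pi$. On $K$,
\[
|\nabla\rho(h)|\le\frac{L_4|h|^3}{6\eta_1^2n}+\frac{L_\pi|h|}{\eta_1n}\le\lambda^2(\sigma+|h|)^3 .
\]
Assumptions~\ref{as:1}--\ref{as:3} therefore hold when $d+3\le c'n$. Finally, $h\notin K$ implies $|\theta-\hat\theta|>c_0/(L\sqrt{\eta_2})$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
For real $|u|\le b$ we have $\E e^{|u\cdot Y|}\le4$. If $z=u+iv$ and $|z|\le b/8$, H\"older's inequality gives
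\[
|\E e^{z\cdot Y}-1|\le\E e^{|u\cdot Y|+|v\cdot Y|}-1\le4^{1/4}-1<\tfrac12 .
\]
Thus $\log\E e^{z\cdot Y}$ is holomorphic and bounded by one on this ball. For real $z$ it equals $\psi(\theta_0+z)-\psi(\theta_0)-z\cdot\E X_1$. Cauchy's estimate and (F4) give
\begin{equation}\label{eq:psi}
\|\nabla^j\psi(\theta)\|\le j!\,(16/b)^j\qquad\text{for } j\ge2,\ |\theta-\theta_0|\le b/16 .
\end{equation}
Since $\nabla^2\psi(\theta_0)=I_d$, there is $\delta=\delta(b)\le b/16$ such that $\nabla^2\psi\succeq I_d/2$ on $\{|\theta-\theta_0|\le\delta\}$.

By \eqref{eq:psi} with $j=2$, a Chernoff bound, and a $1/2$-net of the sphere, the sample mean satisfies $\Prob(|\bar X-\E X_1|>\delta/16)\le5^de^{-c_bn}$, for some $c_b>0$. This is at most $e^{-c'n}$ when $d\le c'n$ and $c'$ is small. Outside this event, the gradient of the log-posterior at $\theta_0$ has norm at most $n\delta/8$. The log-posterior is concave, and is $n/2$-strongly concave on the ball of radius $\delta$. Hence the posterior is proper, $|\hat\theta-\theta_0|\le\delta/4$, and $J\succeq nI_d/2$.

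Take $\lambda=L/\sqrt n$, with $L=L(b)$ large. Then $h\in K$ implies $|\theta-\hat\theta|\le\delta/2$. With $\beta=16\sqrt2/b$, \eqref{eq:psi} gives, for all $m\ge1$, $k\ge3$ and $h\in K$,
\[
\|A_m\|\le\beta^{m+2}n^{-m/2}\le\lambda^m,\qquad
|\nabla\rho(h)|\le(k+1)\beta^{k+1}n^{-(k-1)/2}|h|^k\le\lambda^{k-1}|h|^k .
\]
Also $R\ge30\sigma$ for $d,k\le c'n$. Theorem~\ref{thm:main} applies, and its last two terms can be omitted.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logit}]
The third and fourth derivatives of $s\mapsto\log(1+e^s)$ are bounded by one. By H\"older's inequality, $\|\nabla^3\log\pi_n\|\le\lambda$ everywhere. Hence $|\nabla(U+\rho)|\le\lambda|h|^2/2$ and $|\nabla\rho|\le\lambda|h|^2$. Assumptions~\ref{as:1}--\ref{as:2} follow for $n\ge C'$, and $-\nabla^2\log\pi_n\succeq I_d/2$ on $K$. The posterior is log-concave, so it remains to bound $\delta_3$.

Let $\mu=\pi_n^K$ and $\bar h=\E_\mu h$. The measure $\phi_d^K$ is centered. The variational formula for relative entropy and (F1) give $u\cdot\bar h\le\kl(\mu\,\|\,\phi_d^K)+|u|^2/2$ for every $u$. Taking $u=\bar h$, and using (F1) and Lemma~\ref{lem:mom},
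\[
|\bar h|^2\le2\,\kl(\mu\,\|\,\phi_d^K)\le\E_\mu|\nabla(U+\rho)|^2\le C'd^2/n .
\]
By Taylor's theorem, $\nabla\rho=\sum_ir_ia_i$ with $|r_i|\le|a_i\cdot h|^3/6$, so $|\nabla\rho|^2\le\Lambda\sum_i(a_i\cdot h)^6$. By (F1), $\E_\mu\{a_i\cdot(h-\bar h)\}^6\le C|a_i|^6$. Therefore
\[
\delta_3^2\le C'\sum_i|a_i|^6+C'\max_i|a_i\cdot\bar h|^3\sum_i|a_i\cdot\bar h|^3
\le C'\frac{d^3}{n^2}+C'\Big(\frac{d^{3/2}}{n}\Big)^3\frac{d^3}{n^2}\le C'\frac{d^3}{n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Choose a unit vector $e$ with $De=e$, and put $h_1=e\cdot h$, so that $|h_1|\le|h|_D$. Define
\[
\rho(h)=\frac{\lambda^{k-1}}{k+1}\,h_1|h|_D^k,\qquad \pi^\pm\propto\phi_d\,e^{\pm\rho}\,\one_K .
\]
The function $\rho$ is $k$ times continuously differentiable, its derivatives up to order $k$ vanish at $0$, and $|\nabla\rho(h)|_*\le\lambda^{k-1}|h|_D^k$. Thus Assumptions~\ref{as:1}--\ref{as:3} hold with $U=0$. Since $|\rho|\le c_0|h|^2$ on $K$, the unique mode is $0$.

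Because $\rho$ is odd, the two densities have the same normalizing constant. Hence
\[
\|\pi^+-\pi^-\|_{\tv}=\frac{\int_K\phi_d\sinh|\rho|}{\int_K\phi_d\cosh\rho}\ge\E\{\one_K(Z)\tanh|\rho(Z)|\}.
\]
The inequality holds because $\cosh\rho$ and $\tanh|\rho|$ both increase with $|\rho|$, and so have nonnegative covariance under $\phi_d^K$.

Suppose that $k\le\tilde d$. The variable $|Z|_D^2$ has mean $\tilde d$ and second moment at most $3\tilde d^2$. By the Paley--Zygmund inequality, $\Prob(|Z|_D^2\ge\tilde d/2)\ge1/12$. Also $\Prob(|Z_1|\le1/40)\le1/50$ and $\Prob(Z\notin K)\le1/900$. Since $\tilde d/2\ge\sigma^2/4$, with probability at least $1/20$ we have
\[
Z\in K\qquad\text{and}\qquad|\rho(Z)|\ge\frac{\lambda^{k-1}(\sigma/2)^k}{40(k+1)}\ge\sigma(c\lambda\sigma)^{k-1}.
\]
Thus $\|\pi^+-\pi^-\|_{\tv}\ge c\min\{1,\sigma(c\lambda\sigma)^{k-1}\}$.

Suppose instead that $k>\tilde d$, so that $\sigma^2\le2k$. The events $\{\sigma\le Z_1\le\sigma+1\}$ and $\{|Z-Z_1e|_D\le2\sigma\}$ are independent, and their intersection has probability at least $e^{-Ck}$. On it, $Z\in K$ and $|\rho(Z)|\ge\lambda^{k-1}\sigma^k/(k+1)$. The last quantity is at most one, because $\lambda\sigma\le c_0$. Hence $\|\pi^+-\pi^-\|_{\tv}\ge\sigma(c\lambda\sigma)^{k-1}$.

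In both cases, the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
\emph{Choice of $Q$.} Let $M_1,\dots,M_m$ be symmetric $m\times m$ matrices with independent random signs on and above the diagonal. For unit vectors $u,x,x'$, Hoeffding's inequality gives $\Prob(|\sum_ju_jx^\top M_jx'|>s)\le2e^{-s^2/4}$. A union bound over three $1/6$-nets, each with at most $13^m$ points, shows that this trilinear form has norm at most $C\sqrt m$ for some choice of the signs. Dividing by $C\sqrt m$, we obtain symmetric matrices, again denoted by $M_j$, such that
\[
\Big\|\sum_ju_jM_j\Big\|\le|u|\quad\text{for all }u,\qquad\sum_j\tr M_j^2\ge cm^2 .
\]
Set $Q_j(x)=x^\top M_jx$ and $\kappa=n^{-1/2}$. The Gram matrix $\Gamma=[\tr(M_jM_l)]$ satisfies $\tr\Gamma\ge cm^2$ and $\|\Gamma\|\le m$.

\emph{Upper bound.} Here $U=\kappa\,y\cdot Q(x)$ and $\rho=-\kappa^2|Q(x)|^2/2$, so $\|A_1\|\le\kappa$ and $|\nabla\rho|\le2\kappa^2|h|^3$. For $d\le cn$, Assumptions~\ref{as:1}--\ref{as:3} hold with $k=3$, $D=I_d$ and $\lambda=2\kappa$. Under $\pi_n$, the vector $g=(x,y-\kappa Q(x),z)$ is standard Gaussian and $|h|\le|g|+\kappa|g|^2$. Hence $\pi_n(K^c)\le\Prob(|g|>R/2)\le Cd/n$, and Theorem~\ref{thm:main} gives the claim.

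\emph{Lower bound.} Fix $\xi,\Omega,w$, and let $\epsilon$ be the corresponding TV distance. Symmetrize both densities about $\xi$, and take their $(x,y)$-marginals. Neither operation increases the distance. The approximation becomes a Gaussian $\mathcal N$, and the posterior becomes a mixture $\bar\pi$ with $\|\bar\pi-\mathcal N\|_{\tv}\le\epsilon$. Let $\xi_1,\xi_2$ be the $x$- and $y$-components of $\xi$. The $x$-marginal of $\bar\pi$ is $\{\phi_m(x)+\phi_m(x-2\xi_1)\}/2$. We will use the fact that two characteristic functions differ by at most twice the TV distance.

Suppose that $|\xi_1|>1$. The characteristic function of the $x$-marginal has modulus $e^{-|u|^2/2}|\cos(u\cdot\xi_1)|$. This vanishes at $u_0=\pi\xi_1/(2|\xi_1|^2)$, and is at least $e^{-\pi^2/2}$ at $2u_0$. For a Gaussian, the modulus does not increase along rays. Hence $4\epsilon\ge e^{-\pi^2/2}$.

Now suppose that $|\xi_1|\le1$. Under $\bar\pi$, the law of $y$ given $x$ is a mixture of two Gaussians with identity covariance. Its weights are $\omega(x)$ and $1-\omega(x)$, and its means differ by $\nu(x)$, where
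\[
\omega(x)=\frac{\phi_m(x)}{\phi_m(x)+\phi_m(x-2\xi_1)},\qquad
\nu(x)=\kappa Q(x)+\kappa Q(2\xi_1-x)-2\xi_2 .
\]
The modulus of its characteristic function is
\[
\chi_x(u)=e^{-|u|^2/2}\big[1-4\omega(x)\{1-\omega(x)\}\sin^2\{u\cdot\nu(x)/2\}\big]^{1/2}.
\]
Under $\mathcal N$, the corresponding modulus does not depend on $x$. Let $\epsilon(x)$ be the TV distance between the two conditional laws. Then, for all $x,x',u$,
\begin{equation}\label{eq:chi}
|\chi_x(u)-\chi_{x'}(u)|\le2\epsilon(x)+2\epsilon(x').
\end{equation}
The mean of $\epsilon(x)$ under $\bar\pi$ is at most $2\epsilon$. Since the $x$-marginal is at least $\phi_m/2$, its mean under $\phi_m$ is at most $4\epsilon$.

Let $P$ be the projection onto the orthogonal complement of $\nu(x')$, and put $v=P\nu(x)$. If $v\ne0$, choose $u=v/\{|v|\max(1,|v|)\}$. Then $|u|\le1$, $u\cdot\nu(x')=0$ and $u\cdot\nu(x)=\min(1,|v|)$. Therefore \eqref{eq:chi} gives
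\begin{equation}\label{eq:eps}
2\epsilon(x)+2\epsilon(x')\ge c\,\omega(x)\{1-\omega(x)\}\min(1,|v|^2),
\end{equation}
which holds trivially also when $v=0$.

Let $x$ and $x'$ be independent standard Gaussians, and condition on $x'$. Then $v$ equals $2\kappa PQ(x)$ plus an affine function of $x$. The centered quadratic part is orthogonal in $L^2$ to affine functions, and $Q(x)$ has covariance $2\Gamma$. Hence, for $m\ge C$,
\[
\E(|v|^2\mid x')\ge8\kappa^2\tr(P\Gamma)\ge8\kappa^2(\tr\Gamma-\|\Gamma\|)\ge c\,d^2/n .
\]
By (F3) and Minkowski's inequality, $\E(|v|^4\mid x')\le81\,\{\E(|v|^2\mid x')\}^2$. The Paley--Zygmund inequality then gives $|v|^2\ge cd^2/n$ with probability at least $1/324$. Moreover, $\log\{\omega/(1-\omega)\}=2|\xi_1|^2-2\xi_1\cdot x$, so $\omega(1-\omega)\ge c$ outside an event of probability $1/648$. Taking expectations in \eqref{eq:eps} yields $16\epsilon\ge c\min(1,d^2/n)$.
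\end{proof}

\section{Technical lemmas}\label{app:tech}

\begin{lemma}\label{lem:mom}
For even $j\ge0$, $\E|Z|_D^{j+2}\le(\tilde d+j)\,\E|Z|_D^j$. In particular, $\E|Z|_D^k\le\sigma^k$. Under Assumptions~\ref{as:1}--\ref{as:2}, the density $\mu=\pi_n^K$ satisfies
\[
\E_\mu|h|_D^j\le\{5(\sigma^2+j)\}^{j/2}\quad(j\text{ even}),\qquad
\mu(|h|_D>R/8)\le\min\{\tfrac13,(C\lambda\sigma)^{2(k-1)}\}.
\]
If $\pi_n$ is also log-concave, then $\pi_n(K^c)\le(C\lambda\sigma)^{k-1}$.
\end{lemma}

\begin{proof}
The field $\Xi(h)=|h|_D^jD^2h$ satisfies $\dv\Xi\le(\tilde d+j)|h|_D^j$ and $\Xi\cdot h=|h|_D^{j+2}$. Gaussian integration by parts gives the first claim. Iterating it up to the even number in $\{k,k+1\}$ gives the second.

Write $\mu\propto e^{-V}$ on $K$. Since $\Xi$ points outward on $\partial K$, the divergence theorem gives $\E_\mu(\Xi\cdot\nabla V)\le\E_\mu\dv\Xi$. On $K$ we have $|\nabla U|_*\le\sum_m(m+2)\lambda^m|h|_D^{m+1}\le|h|_D/4$. Together with Assumption~\ref{as:2}, this implies
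\[
D^2h\cdot\nabla V\ge\tfrac12|h|_D^2-\tfrac14\sigma|h|_D\ge\tfrac14|h|_D^2-\tfrac1{16}\sigma^2 .
\]
Hence $\E_\mu|h|_D^{j+2}\le(4\tilde d+4j+\sigma^2/4)\,\E_\mu|h|_D^j$, and the moment bound follows. In particular, $\E_\mu|h|_D^2\le4.25\,\sigma^2$. Markov's inequality with exponents $2$ and $2(k-1)$, and the condition $R\ge30\sigma$, give the bound on $\mu(|h|_D>R/8)$.

Let $\pi_n$ be log-concave. Put $A=K/8$ and $\beta=\mu(K\setminus A)/\mu(A)$. We have just shown that $\beta\le\min\{1/2,(C\lambda\sigma)^{k-1}\}$. For $j\ge0$, let $B_j=2^{j+1}K\setminus2^jK$ and $s=2^{-j-2}$. Every point of $(1-s)A+sB_j$ has $|\cdot|_D$-norm in $(R/8,5R/8]$, and so lies in $K\setminus A$. By (F2), $\pi_n(B_j)\le\pi_n(A)\,\beta^{1/s}$. Summing over $j$ gives $\pi_n(K^c)\le\sum_{j\ge0}\beta^{2^{j+2}}\le\beta$.
\end{proof}

The next lemma is the source of the uniformity in $k$. The dimension enters it only through $\sigma$.

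\begin{lemma}\label{lem:coef}
Under Assumption~\ref{as:1}, for $1\le m\le k-2$, $\tau\in[0,1]$ and $z\in\C^d$,
\[
|\nabla W_m(\tau,z)|_*\le(20\lambda)^m(\sigma+\sqrt2\,|z|_D)^{m+1}.
\]
\end{lemma}

\begin{proof}
Write $(a)_l=a(a-1)\cdots(a-l+1)$. Define nonnegative functions $b_m$, $m\ge1$, by
\begin{equation}\label{eq:b}
b_m(\tau)=(m+2)\Big\{1+\frac12\sum_{i+j=m}\int_0^\tau b_i(s)b_j(s)\,ds\Big\}.
\end{equation}
Fix $\tau_0\in[0,1]$. For $\tau\le\tau_0$ and $0\le l\le m+2$, let $N_{m,l}(\tau)$ be the $L^{k/(m+2-l)}$ norm of the random variable $\|\nabla^lW_m(\tau,\sqrt{\tau_0-\tau}\,Z)\|_D$. The exponent is at least one, and is read as $\infty$ when $l=m+2$. We prove by induction on $m$ that
\begin{equation}\label{eq:N}
N_{m,l}(\tau)\le\frac{b_m(\tau)}{m+2}\,\lambda^m\,(m+2)_l\,\sigma^{m+2-l}.
\end{equation}

Differentiation commutes with $\mathcal P_\tau$. By the conditional Jensen inequality, for every polynomial $g$, every $s\le\tau$ and every $p\ge1$,
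\begin{equation}\label{eq:jensen}
\Big\|\,\|\nabla^l\mathcal P_{\tau-s}g(\sqrt{\tau_0-\tau}\,Z)\|_D\Big\|_{L^p}\le\Big\|\,\|\nabla^lg(\sqrt{\tau_0-s}\,Z)\|_D\Big\|_{L^p}.
\end{equation}
We have $\|\nabla^lU_m(x)\|_D\le\lambda^m(m+2)_l|x|_D^{m+2-l}$ and $\E|Z|_D^k\le\sigma^k$. By \eqref{eq:jensen} with $s=0$, the first term of \eqref{eq:W} therefore contributes at most $\lambda^m(m+2)_l\,\sigma^{m+2-l}$ to $N_{m,l}(\tau)$.

For the other terms, Leibniz's rule and the inequality $|u\cdot v|\le|u|_*|v|_*$ give
\[
\|\nabla^l(\nabla W_i\cdot\nabla W_j)\|_D\le\sum_{a=0}^l\binom la\|\nabla^{a+1}W_i\|_D\,\|\nabla^{l-a+1}W_j\|_D .
\]
Terms with $a>i+1$ or $l-a>j+1$ vanish. For the remaining ones, the exponents match in H\"older's inequality, because $(i+1-a)+(j+1-l+a)=m+2-l$. By \eqref{eq:jensen} and the induction hypothesis, the integrand of \eqref{eq:W} contributes at most
\[
b_i(s)b_j(s)\,\lambda^m\sigma^{m+2-l}\sum_{a=0}^l\binom la(i+1)_a(j+1)_{l-a}
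=b_i(s)b_j(s)\,\lambda^m\sigma^{m+2-l}(m+2)_l ,
\]
where the equality is Vandermonde's identity. Summing over $i+j=m$, integrating over $s$ and using \eqref{eq:b} proves \eqref{eq:N}.

At $\tau=\tau_0$, \eqref{eq:N} is the deterministic bound
\[
\|\nabla^{l+1}W_m(\tau_0,0)\|_D\le b_m(\tau_0)\,\lambda^m(m+1)_l\,\sigma^{m+1-l}.
\]
Expand $\nabla W_m(\tau_0,\cdot)$ about zero, and split each argument into real and imaginary parts. Since $|\operatorname{Re}z|_D+|\operatorname{Im}z|_D\le\sqrt2\,|z|_D$, the binomial theorem gives
\[
|\nabla W_m(\tau_0,z)|_*\le b_m(\tau_0)\,\lambda^m(\sigma+\sqrt2\,|z|_D)^{m+1}.
\]

It remains to show that $b_m(\tau)\le20^m$. Let $g(y)=\sum_{m\ge1}(m+2)y^{m+1}$. For complex $|y|\le1/10$ we have $|g(y)|\le0.035$ and $|g'(y)|\le0.75$. Hence, for $|u|\le1/20$ and $\tau\in[0,1]$, the map $y\mapsto g(u+\tau y)$ is a contraction of the disc $\{|y|\le1/20\}$. Its fixed point $y(\tau,u)$ is holomorphic in $u$, smooth in $\tau$, and $O(u^2)$ at zero. Implicit differentiation gives
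\[
\partial_\tau y=\tfrac12\,\partial_u(y^2),\qquad y(0,u)=g(u).
\]
The coefficients of $u^{m+1}$ in $y$ therefore satisfy \eqref{eq:b}, and so equal $b_m(\tau)$. Cauchy's estimate on $|u|=1/20$ gives $b_m(\tau)\le20^{m+1}/20=20^m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:map}]
We bound the residual for complex $t$, show that its gradient vanishes to order $k-1$ at $t=0$, and apply the Schwarz lemma. Put $t_r=1/(4200\lambda r)$. Since $r\le R$, we have $t_r>2$.

\emph{Bounds on the map.} Let $|t|\le t_r$, $a\in[0,1]$, and $z\in\C^d$ with $|z|_D\le4r$. Then $\sigma+\sqrt2\,|az|_D\le7r$, and Lemma~\ref{lem:coef} gives
\[
|(\nabla W^t)(1-a^2,az)|_*\le7r\sum_{m\ge1}(140\lambda r|t|)^m\le\frac{7r}{29}<\frac r4 .
\]
Hence the solution of \eqref{eq:flow} with $X_1=z$ and $|z|_D\le3r$ exists on $[0,1]$. It is holomorphic in $(t,z)$, and satisfies $|X_0-z|_*\le r/4$. Cauchy's estimate in $t$ gives $|S_m(z)|_*\le(r/4)\,t_r^{-m}$. Put $S^t(z)=z+\sum_{m=1}^{k-2}t^mS_m(z)$. Then
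\[
|S^t(z)-z|_*\le r/4\qquad\text{for }|t|\le t_r/2,\ |z|_D\le3r .
\]
By Cauchy's estimate in $z$, for $|t|\le t_r/2$ and $|z|_D\le2r$ we can write
\[
\nabla S^t(z)=I_d+DBD,\qquad\|B\|\le1/4 .
\]
Taking $t=1$ and $z=h$ proves the first two claims.

\emph{Bound on the residual.} For $|t|\le t_r/2$ and $|z|_D\le2r$, define
\[
\mathcal R^t(z)=U^t(z)+\tfrac12\{S^t(z)\cdot S^t(z)-z\cdot z\}-\log\det\nabla S^t(z),
\]
where the last logarithm is $\sum_{j\ge1}(-1)^{j+1}\tr\{(DBD)^j\}/j$. This function is holomorphic, and $\mathcal R^1=\mathcal R$ at real points. Since $|\tr\{(DBD)^j\}|\le\tilde d\,4^{-j}$ and $\tilde d\le r^2$, its three terms satisfy
\begin{align*}
|U^t(z)|&\le8r^2\sum_{m\ge1}(2\sqrt2\,\lambda r|t|)^m\le0.01\,r^2,\\
\tfrac12|S^t\cdot S^t-z\cdot z|&\le|z|_D|S^t-z|_*+\tfrac12|S^t-z|_*^2\le0.54\,r^2,\\
|\log\det\nabla S^t|&\le\tilde d\log(4/3)\le0.29\,r^2 .
\end{align*}
Thus $|\mathcal R^t(z)|\le r^2$. Because $|h|_D\le r$, Cauchy's estimate gives
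\begin{equation}\label{eq:gradR}
|\nabla\mathcal R^t(h)|_*\le r\qquad\text{for }|t|\le t_r/2 .
\end{equation}

\emph{Order of vanishing.} We write $O(t^{k-1})$ for a function that is holomorphic near $t=0$ and whose Taylor coefficients of order less than $k-1$ vanish. By \eqref{eq:W},
\[
\partial_\tau W^t=\tfrac12\Delta W^t+\tfrac12\nabla W^t\cdot\nabla W^t+O(t^{k-1}),\qquad W^t(0,\cdot)=U^t .
\]
Put $\Phi_a(x)=W^t(1-a^2,ax)-x\cdot x/2$ and $v_a(x)=(\nabla W^t)(1-a^2,ax)$. With $\Delta W^t$ evaluated at $(1-a^2,ax)$,
\[
\partial_a\Phi_a=-a\Delta W^t-a\,v_a\cdot v_a+x\cdot v_a+O(t^{k-1}),\qquad
\nabla\Phi_a=av_a-x,\qquad \dv v_a=a\Delta W^t .
\]
Hence $\partial_a\Phi_a+v_a\cdot\nabla\Phi_a+\dv v_a=O(t^{k-1})$. By Liouville's formula, the left-hand side evaluated at $X_a$ is the derivative in $a$ of $\Phi_a(X_a)+\log\det\nabla X_a$. Integrating over $[0,1]$,
\[
U^t(z)-\tfrac12z\cdot z=W^t(1,0)-\tfrac12X_0\cdot X_0+\log\det\nabla X_0+O(t^{k-1}).
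\]
Since $X_0=S^t(z)+O(t^{k-1})$, it follows that $\mathcal R^t(z)=W^t(1,0)+O(t^{k-1})$. The term $W^t(1,0)$ does not depend on $z$, so $\nabla\mathcal R^t(h)=O(t^{k-1})$.

The Schwarz lemma on the disc $\{|t|\le t_r/2\}$, together with \eqref{eq:gradR}, now gives
\[
|\nabla\mathcal R(h)|_*\le r\,(2/t_r)^{k-1}=r\,(8400\lambda r)^{k-1}.\qedhere
\]
\end{proof}

\end{document}
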